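# Testing Sparse $GF(2)$ Polynomials with $O(s^{2.41}+1/\epsilon)$ Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that tests whether $f:\{0,1\}^n\to\{0,1\}$ is an $s$-sparse $GF(2)$ polynomial using $\tilde O(s^2+s/\epsilon^{0.585})+O(1/\epsilon)$ queries. This is at most $O(s^{2.41}+1/\epsilon)$, and is therefore optimal for $\epsilon\le s^{-2.41}$. The optimal bound $O(1/\epsilon)$ was previously known for $\epsilon<s^{-8.422}$. For constant $\epsilon$, a second polynomial-time algorithm lowers the best known bound for efficient testers from $\tilde O(s^2)$ to $O(s^{1.585})$.

We also show that the natural target $\tilde O(s+1/\epsilon)$ cannot be reached, even with unlimited time: the exponent $2.41$ cannot be replaced by $2.15$. The main tool behind the algorithms is a sharp inequality for subsets of the hypercube, which measures how many monomials a random counterexample reveals.

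## 1 Introduction

**Background and motivation.** A Boolean function is *$s$-sparse* if its multilinear representation over $GF(2)$ has at most $s$ monomials. A tester for this property has black-box access to $f:\{0,1\}^n\to\{0,1\}$. With probability at least $2/3$, it must accept if $f$ is $s$-sparse, and reject if $f$ differs from every $s$-sparse function on more than an $\epsilon$ fraction of inputs. We call a tester *efficient* if it runs in time $n\cdot\mathrm{poly}(s,1/\epsilon)$.

The testers of [DLM+07] and [CGM11] make $\tilde O(s^4/\epsilon^2)$ and $\tilde O(s/\epsilon^2)$ queries respectively, but take exponential time. Diakonikolas, Lee, Matulef, Servedio and Wan [DLM+08] gave the first efficient tester, with $\mathrm{poly}(s,1/\epsilon)$ queries. Bshouty reduced the number of queries to $\tilde O(s^2/\epsilon)$ [Bsh20], and then to $\tilde O(s/\epsilon)$ when $\epsilon<s^{-3.404}$ [Bsh22]. Most recently, Bshouty and Haddad [BH26] achieved $O(1/\epsilon)$ queries when $\epsilon<s^{-8.422}$.

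The known lower bounds are $\Omega(s\log s)$ [BBM11, Sag18] and $\Omega(1/\epsilon)$ [BG22]. They leave open whether $\tilde O(s+1/\epsilon)$ queries always suffice.

**Our results.** Logarithms are to base 2, and throughout the paper
$$c=\log(3/2)=0.58496\ldots$$

**Theorem 1.** *There are efficient testers for $s$-sparse $GF(2)$ polynomials with the following query complexities:*

*(a) $\tilde O(s^2+s/\epsilon^{c})+O(1/\epsilon)$;*

*(b) $\tilde O\big(s\,(s/\epsilon)^{c+\delta}+s/\epsilon\big)$, for any fixed $\delta>0$.*

Since $c+1/2.41<1$, the bound in (a) is $O(s^{2.41}+1/\epsilon)$. Our second theorem shows that an exponent larger than 2 is necessary in a bound of this form. Let $\gamma=0.81137\ldots$ be the solution of $2^{-\gamma}+2^{-3\gamma/2}=1$.

**Theorem 2.** *Let $s^{-2.3}\le\epsilon\le s^{-3/4}$ and $n\ge s$. Every tester for $s$-sparse $GF(2)$ polynomials makes $\tilde\Omega\big((\sqrt s/\epsilon)^\gamma\big)$ queries. This holds for adaptive testers with two-sided error and unlimited running time.*

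For $\epsilon=s^{-\beta}$ in this range, the bound exceeds $1/\epsilon$ by a power of $s$ whenever $\beta<\gamma/(2-2\gamma)\approx2.1507$. Letting $\beta$ approach this value gives the following.

**Corollary 1.** *The infimum of the exponents $\kappa$ for which $s$-sparse polynomials can be tested with $\tilde O(s^\kappa+1/\epsilon)$ queries lies between $2.15$ and $2.41$, whether or not the tester is required to be efficient.*

| Regime | Earlier efficient testers | Theorem 1 | Lower bound |
|---|---|---|---|
| constant $\epsilon$ | $\tilde O(s^2)$ | $O(s^{1.585})$ | $\Omega(s\log s)$ |
| $\epsilon=1/s$ | $\tilde O(s^3)$ | $\tilde O(s^2)$ | $\Omega(s^{1.217})$ (new) |
| $O(1/\epsilon)$ queries at $\epsilon=s^{-\beta}$ | $\beta>8.422$ | $\beta\ge2.41$ | requires $\beta>2.15$ (new) |

**Techniques.** We follow the "testing by implicit learning" approach of [DLM+07, DLM+08], in the form developed in [Bsh20, BH26]. The variables are hashed into a small number of blocks, a proper learner is run on the blocks, and its hypothesis is checked against $f$. The learner is the bottleneck. The difficult targets contain terms such as $\prod_{i\in A}x_i\prod_{i\in B}(1+x_i)$, on which counterexamples are rare. Bshouty [Bsh22] used biased sampling to find counterexamples faster, and used these terms to prove lower bounds for learning.

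**Current approach.** The term above has $2^{|B|}$ monomials, and one counterexample can expose all of them. We show that this tradeoff is universal. If a hypothesis has error $\epsilon$, then exploring upward from a single $2/3$-biased random point certifies at least $\epsilon^c$ monomials of the error in expectation (Theorem 3). This inequality is in the spirit of the counting bound of Karpinski and Luby [KL93].

Certified monomials represent progress only if they are new. We ensure this by keeping the hypothesis correct on all pairwise intersections of its candidate monomials. A rank argument then shows that the hypothesis is $s$-sparse, that half of the monomials in each correction are new candidates, and that only $\tilde O(s)$ candidates ever appear. This gives Theorem 1(a). For (b), we run the same learner inside small subcubes with a random sparsity budget.

For the lower bound we hide many terms on disjoint sets of variables. A tester must estimate how many are present so accurately that it has to find a constant fraction of them.

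**Organization.** Section 3 states the inequality. Sections 4 and 5 present the learners and the tester. Appendix A proves the inequality, Appendix B analyzes the learners, Appendix C proves completeness and soundness, and Appendix D proves Theorem 2.

## 2 Preliminaries and Background

**Polynomials.** We assume $s\ge2$ and $0<\epsilon\le1/2$. We identify both points of $\{0,1\}^m$ and monomials with subsets of $[m]$. If $\mathrm{mon}(g)$ is the set of monomials of $g$, then
$$g(x)=\sum_{M\in\mathrm{mon}(g)}[M\subseteq x]\pmod 2 .$$
The coefficient of $M$ in $g$ is $\sum_{x\subseteq M}g(x)$. In particular, $g(M)=1$ whenever $M$ is an inclusion-minimal monomial of $g$.

*Notation:* We write $\|g\|=|\mathrm{mon}(g)|$. The restriction of $g$ to subsets of $y$ is $g|_y$; its monomials are the monomials of $g$ contained in $y$. The uniform measure is $\mu$, and $\mu(g)=\mu(g^{-1}(1))$. The measure $\nu$ includes each coordinate independently with probability $2/3$. The notations $\tilde O$ and $\tilde\Omega$ hide powers of $\log(s/\epsilon)$, or of $\log(sm/\epsilon)$ when we discuss learning over $m$ variables.

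**Definition 1.** *A polynomial $h$ is* $D$-certified *for $F$ if it has degree at most $D$ and each variable $j$ occurring in $h$ comes with a* witness*: a set $w\ni j$ with $|w|\le D$ and $F(w)\ne F(w\setminus\{j\})$.*

**Dictators.** We use the result of Parnas, Ron and Samorodnitsky [PRS02] that the class $\{x_1,\dots,x_n\}$ can be tested to any constant distance with $O(1)$ queries and $O(n)$ time. We also use self-correction [BLR93]: if $g$ is $1/10$-close to $x_i$, then for every $a$ we have $g(a\oplus u)+g(u)=a_i$ with probability at least $4/5$ over a uniform $u$.

### 2.1 Background on rank and sparsity

The rank of the matrix $(g(x\cap y))_{x,y}$ equals the number of monomials of $g$; see Buhrman and de Wolf [BdW01]. We need the following consequence of the same factorization.

**Lemma 1.** *Suppose $g(w\cap w')=0$ for all $w,w'\in W$. Then at most half of the monomials of $g$ belong to $W$.*

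*Proof.* The matrix $(g(M\cap M'))_{M,M'\in\mathrm{mon}(g)}$ equals $EE^{\mathsf T}$, where $E_{M,N}=[N\subseteq M]$. Ordering monomials by size makes $E$ unitriangular, so the matrix is nonsingular. If $k$ monomials lie in $W$, their $k$ rows are independent and are supported on the other $\|g\|-k$ columns. Hence $k\le\|g\|-k$. ∎

## 3 On the monomials revealed by a counterexample

**Definition 2.** *For $Z\subseteq\{0,1\}^m$ and $x\in Z$, let*
$$\mathcal K_Z(x)=\{S\subseteq[m]\setminus x:\ x\cup S'\notin Z\text{ for every nonempty }S'\subseteq S\},$$
*and let $\Gamma(Z)=\sum_{x\in Z}\nu(x)\,|\mathcal K_Z(x)|$. For a function $r$, the notations $\mathcal K_r$ and $\Gamma(r)$ refer to $Z=r^{-1}(1)$.*

The family $\mathcal K_Z(x)$ contains $\emptyset$ and is closed under taking subsets. Its size is a lower bound on sparsity.

**Lemma 2.** *Let $\mathcal K\subseteq\mathcal K_r(x)$ be closed under subsets. If $g(x\cup S)=r(x\cup S)$ for all $S\in\mathcal K$, then $\|g\|\ge|\mathcal K|$.*

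*Proof.* The polynomial $u\mapsto g(x\cup u)$, on the variables outside $x$, has at most $\|g\|$ monomials. Its coefficient at each $S\in\mathcal K$ is $\sum_{S'\subseteq S}r(x\cup S')=r(x)=1$. ∎

Our main structural result makes no sparsity assumption. It is proved in Appendix A.

**Theorem 3.** *Every $Z\subseteq\{0,1\}^m$ satisfies $\Gamma(Z)\ge\mu(Z)^c$.*

Every subcube gives equality. If $Z$ fixes $a$ coordinates to 1 and $b$ coordinates to 0, then $\Gamma(Z)=(2/3)^a(1/3)^b2^b=\mu(Z)^c$.

## 4 The learning algorithms

Each learner has black-box access to $F:\{0,1\}^m\to\{0,1\}$ and maintains a hypothesis $h$. We write $r=F+h$ for the current *residual*, and call $x$ *violated* if $r(x)=1$. Evaluating $r$ takes one query.

**Theorem 4.** *There are algorithms running in time $\mathrm{poly}(s,m,1/\epsilon)$ with the following query complexities:*

*(a) $\tilde O(s^2+s/\epsilon^c)$;*

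*(b) $\tilde O\big(s(s/\epsilon)^{c+\delta}+s/\epsilon\big)$, for any fixed $\delta\in(0,1)$.*

*On every target $F$, they obey these bounds and output a polynomial $h$ that is $D$-certified for $F$, where $D=O(\log(sm/\epsilon))$. If $\|F\|\le s$, then with probability at least $9/10$ we have $\|h\|\le s$ and $\mu(F+h)\le\epsilon$.*

We describe algorithm (a) here. Algorithm (b), which calls it, appears in Appendix B.4.

The algorithm keeps a growing set $W$ of points. Its hypothesis is the unique polynomial with $\mathrm{mon}(h)\subseteq W$ that agrees with $F$ on $W$, found by solving a unitriangular linear system. The algorithm queries $F$ on the *pool*
$$P(W)=\{w\cap w':w,w'\in W\}\ \cup\ \{w\setminus\{j\}:w\in W,\ j\in w\}.$$
We call $W$ *closed* if no point of $P(W)$ is violated.

For a sufficiently large constant $C_0$, set
$$d=\lceil C_0\log(sm/\epsilon)\rceil,\qquad D=2d,\qquad B=2s(D+1)^2,\qquad T=\lceil500B/\epsilon^c\rceil .$$

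---

Algorithm **Learn-Sparse**$(F,s,m,\epsilon)$

1. Set $W=\emptyset$. Choose $\tau$ uniformly from $\{0,\dots,T-1\}$.
2. Perform $\tau$ rounds. In each, draw $x\sim\nu$, and if $r(x)=1$ do the following.
   - (i) Let $\mathcal K=\mathbf{Explore}(x)$.
   - (ii) While some $x\cup S$ with $S\in\mathcal K$ is violated, run $\mathbf{Insert}(\mathbf{Reduce}(x\cup S))$.
3. Output $h$.

Subroutine **Insert**$(z)$

1. Add $z$ to $W$ and update $h$.
2. While $W$ is not closed, add a smallest violated point of $P(W)$ to $W$ and update $h$.

---

**Fig. 1.** The algorithm **Learn-Sparse**.

The subroutine **Explore** returns a subfamily of $\mathcal K_r(x)$, which with probability at least $1/2$ is the whole family. The subroutine **Reduce** turns a violated point into a violated point of size at most $D$. Both are given in Appendix B.2.

## 5 The testing algorithm Test-Sparse

The tester is shown in Figure 2. Identifying the variables within each block follows [Bsh20], and the pairwise independent check in Steps 4 and 5 is due to [BH26]. Below, $C_1$ is a sufficiently large constant.

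---

Algorithm **Test-Sparse**$(f,s,\epsilon)$

1. Let $m=\lceil C_1(s/\epsilon)^3\rceil$. Choose a uniformly random map $\pi:[n]\to[m]$, and define $F(y)=f(\pi^{-1}(y))$.
2. Run a learner from Theorem 4 on $F$ with accuracy $\epsilon'=\epsilon/3000$. Reject if its output has $\|h\|>s$.
3. For each variable $j$ of $h$, with witness $w$, define
$$g_j(x)=f\big(\pi^{-1}(w\setminus\{j\})\cup(x\cap\pi^{-1}(j))\big)+F(w\setminus\{j\}).$$
Test each $g_j$ for being a dictator, with distance $1/10$ and total error probability $1/100$. Reject if any test rejects.
4. Let $k$ be least with $2^k-1\ge20/\epsilon$. Draw independent uniform $a^1,\dots,a^k\in\{0,1\}^n$. For each $t$ and $j$, let $b^t_j$ be the self-corrected value of $g_j$ at $a^t$, using majority votes with total error probability $1/100$.
5. Accept if and only if $f(\bigoplus_{t\in I}a^t)=h(\bigoplus_{t\in I}b^t)$ for every nonempty $I\subseteq[k]$.

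---

**Fig. 2.** The algorithm **Test-Sparse**.

### 5.1 Time and query complexity

A query to $F$ costs one query to $f$. A hypothesis that passes Step 2 has at most $sD$ variables, so Steps 3 and 4 make $\tilde O(s)$ queries. Step 5 makes at most $42/\epsilon$ queries. Together with Theorem 4, this gives the bounds of Theorem 1. The running time is $n\cdot\mathrm{poly}(s,1/\epsilon)$.

### 5.2 Sketch of completeness and soundness

If $f$ is sparse, then with high probability $\pi$ separates the variables of its short monomials, and the witnesses are too small to activate a long monomial. Each $g_j$ is then a dictator, and substituting these dictators into $h$ gives a good approximation of $f$.

For an arbitrary $f$, passing Step 3 means, with high probability, that each $g_j$ is close to a dictator. Step 5 then compares $f$ with an $s$-sparse polynomial at pairwise independent uniform points. Appendix C gives the full proofs.

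## 6 Conclusion and future directions

Two gaps remain. The first is the interval $[2.15,2.41]$ in Corollary 1. The second concerns constant $\epsilon$, where $\tilde O(s)$ queries suffice in exponential time [CGM11] but our efficient tester uses $O(s^{1.585})$. We do not know whether an efficient tester can make $s^{1+o(1)}$ queries in this regime.

# A Proof of Theorem 3

**Lemma 3.** *If $a\ge b\ge0$, then $(2a^c+b^c)/3\ge((a+b)/2)^c$.*

*Proof.* Since $2^{-c}=2/3$, it suffices by homogeneity to show that $\phi(t)=2+t^c-2(1+t)^c$ is nonnegative on $[0,1]$. We have $\phi(0)=\phi(1)=0$. For $t>0$, the derivative $\phi'(t)$ has the sign of $(1+1/t)^{1-c}-2$, which is decreasing in $t$. So $\phi$ first increases and then decreases. ∎

*Proof.* (Theorem 3) We use induction on $m$. For $m=0$, both sides are 0 or both are 1. For $m\ge1$, define the following subsets of $\{0,1\}^{m-1}$:
$$Z_0=\{x:x\in Z\},\qquad Z_1=\{x:x\cup\{m\}\in Z\},\qquad U=Z_0\cup Z_1 .$$

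For $x\in Z_1$ we have $\mathcal K_Z(x\cup\{m\})=\mathcal K_{Z_1}(x)$. For $x\in Z_0$, the members of $\mathcal K_Z(x)$ that avoid $m$ form $\mathcal K_{Z_0}(x)$. A set $S\cup\{m\}$ belongs to $\mathcal K_Z(x)$ exactly when $x\notin Z_1$ and $S\in\mathcal K_U(x)$. Therefore
$$\Gamma(Z)=\frac23\Gamma(Z_1)+\frac13\Gamma(Z_0)+\frac13\sum_{x\in U\setminus Z_1}\nu(x)|\mathcal K_U(x)| .$$
For $x\in Z_1$ we have $\mathcal K_U(x)\subseteq\mathcal K_{Z_1}(x)$, so the last sum is at least $\Gamma(U)-\Gamma(Z_1)$. Hence
$$\Gamma(Z)\ge\frac{\Gamma(Z_0)+\Gamma(Z_1)+\Gamma(U)}3 .$$
Let $a$ be the larger and $b$ the smaller of $\mu(Z_0)$ and $\mu(Z_1)$. Then $\mu(U)\ge a$ and $\mu(Z)=(a+b)/2$. The induction hypothesis and Lemma 3 finish the proof. ∎

# B Proof of Theorem 4

Unless stated otherwise, we assume $\|F\|\le s$.

## B.1 Closed sets of candidates

**Lemma 4.** *Let $W$ be closed, with hypothesis $h$, and let its points have size at most $D$. For any target $F$:*

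1. *$\|h\|\le\|F\|$.*
2. *$h$ is $D$-certified, with witnesses in $W$.*
3. *If $W'\supseteq W$ is closed, with hypothesis $h'$, then $|W'\setminus W|\ge\|h+h'\|/2$.*

*Proof.* By Lemma 1, at most half of the monomials of $F+h$ lie in $W$. Thus $|\mathrm{mon}(h)\setminus\mathrm{mon}(F)|\le|\mathrm{mon}(F)\setminus\mathrm{mon}(h)|$, which gives (1).

For (2), let $w$ be minimal among the monomials of $h$ containing $j$. Then $h(w)\ne h(w\setminus\{j\})$, and $F$ agrees with $h$ at both points.

For (3), the polynomial $h+h'$ vanishes on $P(W)$ and has all its monomials in $W'$. By Lemma 1, at least half of them lie outside $W$. ∎

**Lemma 5.** *Start from $W=\emptyset$ and make any sequence of calls to **Insert**, each on a currently violated point of size at most $D$. Then $|W|\le B$ at all times.*

*Proof.* Let $z_1,z_2,\dots$ be all the points added, in order. They have size at most $D$. Let $W_t,h_t,r_t$ describe the state after $t$ additions. We have $r_{t-1}(z_t)=1$, and so $z_t\notin W_{t-1}$.

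Call step $t$ *settled* if $r_t$ vanishes on every point of $P(W_t)$ of size less than $|z_t|$. If step $t$ is not settled, then $|z_{t+1}|<|z_t|$. So among any $D+1$ consecutive steps, at least one is settled.

Define $v(w)=([M\subseteq w])_{M\in\mathrm{mon}(F)}$, a vector over $GF(2)$ of length at most $s$. We claim that for every settled step $t$,
$$v(z_t)\notin\mathrm{span}\{v(w):w\in W_{t-1},\ |w|\le|z_t|\}.\tag{1}$$
Given (1), each of the $D+1$ possible sizes occurs in at most $s$ settled steps. The total number of steps is then less than $(s(D+1)+1)(D+1)\le B$.

To prove (1), write $z=z_t$. The polynomial $h_t+h_{t-1}$ has its monomials in $W_t$ and vanishes on $W_{t-1}$. Its only minimal monomial is therefore $z$, so it vanishes on all points of size less than $|z|$. Since $t$ is settled, it follows that
$$r_{t-1}(y)=0\quad\text{for all }y\in P(W_t)\text{ with }|y|<|z|.\tag{2}$$

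Suppose (1) fails. Then $\sum_{w\in X}v(w)=0$ for some $X\subseteq W_t$ that contains $z$ and whose points have size at most $|z|$. This implies $\sum_{w\in X}F(w\cap u)=0$ for every $u$. Define
$$e(u)=\sum_{w\in X}r_{t-1}(w\cap u)=\sum_{w\in X}h_{t-1}(w\cap u).$$
The second expression shows that $\mathrm{mon}(e)\subseteq\mathrm{mon}(h_{t-1})\subseteq W_{t-1}$.

For $w\in X\setminus\{z\}$ we have $|w\cap z|<|z|$, so (2) gives $e(z)=r_{t-1}(z)=1$. Hence $e$ has a minimal monomial $u\subseteq z$, and $e(u)=1$. As $u\in W_{t-1}$, we have $u\ne z$. But then every $w\cap u$ with $w\in X$ is covered by (2), which gives $e(u)=0$. This is a contradiction. ∎

## B.2 The subroutines Reduce and Explore

Let $|x|>\ell\ge k$. A *random $(k,\ell)$-split* of $x$ is a uniformly random sequence of disjoint subsets $R_1,\dots,R_k$ of $x$, each of size $\lfloor|x|/\ell\rfloor$. For $I\subseteq[k]$ and a polynomial $g$, put
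$$x_I=x\setminus\bigcup_{i\in I}R_i,\qquad \partial g(u)=\sum_{I\subseteq[k]}g(x_I\cap u).$$
Note that $|x_I|\le(1-\frac1{2\ell})|x|$ whenever $I\neq\emptyset$.

**Lemma 6.** *The monomials of $\partial g$ are the monomials of $g$ that lie in $x$ and meet every $R_i$. A fixed $M\subseteq x$ meets every $R_i$ with probability at most $\binom{|M|}k/\binom\ell k$.*

*Proof.* If $M\subseteq x$ misses exactly $j$ of the sets $R_i$, then it lies in $2^j$ of the points $x_I$. This number is odd only for $j=0$, which proves the first statement.

For the second, we may assume $|M|\ge k$. Let $\rho=\lfloor|x|/\ell\rfloor$. A union bound over ordered $k$-tuples of distinct elements of $M$ bounds the probability by
$$\prod_{i=0}^{k-1}\frac{(|M|-i)\rho}{|x|-i}\le\prod_{i=0}^{k-1}\frac{|M|-i}{\ell-i}.\qquad∎$$

Call a point *light* if every monomial of $F$ contained in it has size at most $d$. Subsets of light points are light.

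**Lemma 7.** *There is a procedure **Reduce** that, given a light violated point, returns a violated point of size at most $D$ using $\tilde O(s)$ queries in expectation.*

*Proof.* Let $k=\lceil\log4s\rceil$. While the current violated point $x$ has size greater than $D$, draw a random $(k,D)$-split and compute $\partial h$ from the monomials of $h$.

- If $\partial h\ne0$, let $u$ be a minimal monomial of $\partial h$, so that $|u|\le D$. Query all the points $x_I\cap u$, and return a violated one if there is one.
- If $\partial h=0$, query all $x_I$ with $I\ne\emptyset$, and replace $x$ by a violated one if there is one.

Each attempt uses at most $8s$ queries. By Lemma 6, $\partial F=0$ except with probability $s\binom dk/\binom{2d}k\le s2^{-k}\le1/4$.

Suppose $\partial F=0$, so that $\partial r=\partial h$. In the first case $\sum_Ir(x_I\cap u)=1$. In the second, $\sum_Ir(x_I)=0$ while $r(x_\emptyset)=1$. In both cases the attempt finds a violated point. At most $O(D\log m)$ successful attempts are needed. ∎

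**Lemma 8.** *Suppose $\|r\|\le2s$ and $r(x)=1$. There is a procedure **Explore** that returns a nonempty family $\mathcal K\subseteq\mathcal K_r(x)$ closed under subsets, having queried $x\cup S$ for all $S\in\mathcal K$. It makes $\tilde O(s|\mathcal K|)$ queries, and $\mathcal K=\mathcal K_r(x)$ with probability at least $1/2$.*

*Proof.* For $u\subseteq[m]\setminus x$, let $\psi(u)=r(x\cup u)+1$. This polynomial has no constant term and at most $2s$ monomials. The set $V=\{j:\{j\}\in\mathcal K_r(x)\}$ corresponds exactly to its linear monomials.

Repeat the following $\lceil8s\ln4s\rceil$ times. Choose $u$ by including each coordinate outside $x$ with probability $1/(4s)$. If $\psi(u)=1$, repeatedly bisect $u$ and keep a half on which $\psi=1$, giving up if there is none. Any singleton reached in this way belongs to $V$.

Fix $j\in V$. Conditioned on $j\in u$, each other monomial of $\psi$ lies in $u$ with probability at most $1/(4s)$. So with probability at least $1/(8s)$, the set $\{j\}$ is the only monomial contained in $u$, and the search finds $j$. By a union bound, the set $V'$ of coordinates found equals $V$ with probability at least $1/2$.

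Finally, construct $\mathcal K=\{S\in\mathcal K_r(x):S\subseteq V'\}$ in order of increasing size. For this it suffices to query $x\cup S\cup\{j\}$ for each member $S$ and each $j\in V'$, which takes at most $2s|\mathcal K|$ queries. ∎

## B.3 Proof of Theorem 4(a)

Between rounds, $W$ is closed, so $\|r\|\le2s$ by Lemma 4. Lemma 2 then gives $|\mathcal K_r(x)|\le2s$. As this family is closed under subsets, its members have size at most $\log2s$.

Call $x$ *typical* if $x\cup S$ is light for every $S$ with $|S|\le\log2s$. For a monomial $M$ and $x\sim\nu$, Markov's inequality gives
$$\Pr\big[|M\setminus x|\le\log2s\big]\le2s\,\mathbb E\big[2^{-|M\setminus x|}\big]=2s(5/6)^{|M|}.$$
So $x$ is atypical with probability $\eta\le2s^2(5/6)^d$. For large $C_0$, this is at most $1/(100T)$.

Consider an idealized execution that runs for all $T$ rounds and ignores atypical samples. Except with probability $1/100$, its first $\tau$ rounds coincide with the real execution. In the idealized execution, **Reduce** is called only on light points. Every call to **Insert** enlarges $W$, so by Lemma 5 every round ends with probability 1.

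*Progress.* Consider a round that explores $\mathcal K$ and changes the hypothesis from $h$ to $h'$. At its end, $h'$ agrees with $F$ at $x\cup S$ for all $S\in\mathcal K$. Thus $h+h'$ agrees there with the residual from the start of the round. By Lemmas 2 and 4,
$$\text{the round increases }|W|\text{ by at least }|\mathcal K|/2.\tag{3}$$

Let $r^{(t)}$ be the residual after $t$ rounds. By (3) and Lemma 8, the conditional expected increase of $|W|$ in round $t+1$ is at least $(\Gamma(r^{(t)})-2s\eta)/4$. Summing over rounds and applying Lemma 5 gives
$$\sum_{t=0}^{T-1}\mathbb E\,\Gamma(r^{(t)})\le4B+2s\eta T\le5B .$$
Theorem 3 now yields
$$\mathbb E\big[\mu(r^{(\tau)})^c\big]\le5B/T\le\epsilon^c/100 .$$
So the output has error greater than $\epsilon$ with probability at most $1/100$. It is $s$-sparse by Lemma 4.

*Cost.* The samples take $T$ queries and the pool takes $O(B^2+BD)$. There are at most $B$ calls to **Reduce**. By (3), the explored families have total size at most $2B$. By Lemmas 7 and 8, the expected number of queries is therefore $\tilde O(s^2+s/\epsilon^c)$. The expected time is polynomial.

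To obtain worst-case bounds on every target, stop and output $0$ once the query count or the time exceeds 200 times its expected bound. This adds at most $1/100$ to the failure probability, for a total of $3/100$. On every target, the output is either $0$ or the hypothesis of a closed set, and so it is $D$-certified. ∎

## B.4 Proof of Theorem 4(b)

Let $k=\lceil\frac12\log(200s/\epsilon)\rceil$, and let $\ell$ be least with $\binom\ell k\ge4^{k+1}$. We have $\binom{2k}k\ge4^k/(2k+1)$, and $\binom{j+1}k\ge\frac32\binom jk$ for $2k\le j<3k$. Hence $\ell=2k+O(\log k)$ and $2^\ell=\tilde O(s/\epsilon)$.

The hypothesis now starts at $h=0$ and is changed by adding polynomials learned on subcubes.

For $|y|\le\ell$ and an integer $t\ge2$, define **Exact**$(y,t)$ as follows. If $2^{|y|}\le t2^{\ell/2}$, compute $r|_y$ by querying all subsets of $y$. Otherwise $t<2^{\ell/2}$. In that case, run **Learn-Sparse** on $r|_y$ with sparsity $t$ and accuracy $2^{-\ell-1}$ a total of $O(\ell)$ times, and return the most frequent output.

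Since $c>1/2$, this takes $t2^{c\ell}\,\mathrm{poly}(\ell)$ queries in both cases. On at most $\ell$ variables, error below $2^{-\ell}$ means equality. So if $\|r|_y\|\le t$, the result is $r|_y$ except with probability $2^{-\ell-4}$.

Fix an integer $\Lambda\ge2$ with $\Lambda^{-\delta}/(1-2^{-\delta})\le1/8$.

---

Subroutine **Clean**$(y)$

1. Choose $i\in\{0,\dots,\ell\}$ with $\Pr[i\ge j]=2^{-(1-\delta)j}$ for $0\le j\le\ell$.
2. Let $g=\mathbf{Exact}(y,\Lambda2^i)$. If $\|g\|\le2^i$, replace $h$ by $h+g$.

---

**Fig. 3.** The subroutine **Clean**.

**Lemma 9.** *A call to **Clean**$(y)$ makes $\tilde O((s/\epsilon)^{c+\delta})$ queries in expectation. If $r|_y=0$, it leaves $h$ unchanged. Otherwise it decreases $\|r\|$ by at least $1/4$ in expectation.*

*Proof.* The query bound follows from $\mathbb E[2^i]=O(2^{\delta\ell})$. If $r|_y=0$, then **Exact** sees no violated point and returns $0$.

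Now let $t=\|r|_y\|$, with $1\le t\le2^\ell$. With probability at least $(2t)^{-(1-\delta)}$ we have $2^i\ge t$. In that event, a correct answer from **Exact** removes $t$ monomials from $r$. This contributes at least $\frac{15}{32}t^\delta$ to the expected decrease.

Only an incorrect answer can increase $\|r\|$, and it does so by at most $2^i$. The values of $i$ with $\Lambda2^i<t$ contribute an expected increase of at most
$$\sum_{i:\ 2^i<t/\Lambda}2^{\delta i}\le\frac{(t/\Lambda)^\delta}{1-2^{-\delta}}\le\frac{t^\delta}8 .$$
The remaining values contribute at most $2^{-\ell-4}2^\ell=1/16$. The net expected decrease is at least $\frac{11}{32}t^\delta-\frac1{16}\ge\frac14$. ∎

*The algorithm.* Let $T'=\lceil C_2s\log s\rceil$ for a sufficiently large constant $C_2$. Perform a uniformly random number of rounds in $\{0,\dots,T'-1\}$, and output $h$. In each round, a fair coin selects one of two actions.

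1. Draw $\lceil2/\epsilon\rceil$ uniform points, and let $x$ be the first violated one, if there is one. Make up to $C_2\ell\log m$ attempts to shrink $x$, stopping once $|x|\le\ell$. An attempt draws a random $(k,\ell)$-split and replaces $x$ by a violated $x_I$ with $I\ne\emptyset$, if there is one. If the final point has $|x|\le\ell$, run **Clean**$(x)$.
2. If $h\ne0$, run **Clean**$(M)$ for a uniformly random monomial $M$ of $h$.

By Lemma 9, $\|r\|$ is a nonnegative supermartingale that starts at a value at most $s$. The probability that it ever exceeds $100s$ is thus at most $1/100$. We analyze all $T'$ rounds, stopping the process if this happens.

*Rounds that start with $\mu(r)>\epsilon$.* Define
$$\omega(x)=\sum_{M\in\mathrm{mon}(r),\ M\subseteq x}2^{|M|}.$$
Its mean under $\mu$ is $\|r\|\le100s$, so $\Pr[\omega(x)>4^k]\le\epsilon/2$. Action 1 finds a violated point with probability at least $1-e^{-2}$. That point is uniform among violated points, so it satisfies $\omega(x)\le4^k$ with probability at least $1/2$.

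This bound passes to subsets of $x$. By Lemma 6, each attempt then has $\partial r\ne0$ with probability at most $\omega(x)/\binom\ell k\le1/4$. When $\partial r=0$ we have $\sum_Ir(x_I)=0$, so the attempt succeeds. Since $O(\ell\log m)$ successes suffice, the point reaches size at most $\ell$ with probability at least $1/2$.

Altogether, action 1 calls **Clean** on a violated point with probability at least $1/5$. The round therefore decreases $\|r\|$ by at least $1/40$ in expectation. It follows that the expected number of such rounds is at most $40s$.

*Rounds that start with $\|h\|>s$.* Here $\|h\|>\|F\|$, so more than half of the monomials of $r$ belong to $h$. Each such monomial $M$ has $r|_M\ne0$. Since $\|h\|\le101s$, the round decreases $\|r\|$ in expectation by at least
$$\frac12\cdot\frac{\|r\|}{202s}\cdot\frac14 .$$
By concavity, it decreases $\ln(1+\|r\|)$ by at least $1/(4000s)$ in expectation, and no round increases this quantity in expectation. So the expected number of such rounds is at most $4000s\ln(1+s)$.

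For large $C_2$, these two bounds show that the output has $\|h\|\le s$ and $\mu(r)\le\epsilon$ except with probability $2/100$.

*Cost and certification.* A round makes $\tilde O(1/\epsilon+2^k+(s/\epsilon)^{c+\delta})$ queries in expectation, where $2^k=O(\sqrt{s/\epsilon})$. This gives the stated query bound, and the expected time is polynomial. We impose the same cutoff as in part (a).

All monomials of $h$ have size at most $\ell$. Every output $g$ of **Exact** is $\ell$-certified for the current residual. When a variable $j$ first enters the hypothesis, the previous hypothesis does not depend on $j$, so the witness for $j$ in the residual is also a witness for $F$. Thus $h$ is $\ell$-certified on every target. ∎

# C Completeness and soundness of the test

Let $D$ be as in Theorem 4, enlarged if necessary so that $s2^{-D}\le\epsilon'$. For large $C_1$ we have $s^2(D+1)^2\le m/100$.

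**Theorem 5.** *If $f$ is $s$-sparse, then **Test-Sparse** accepts with probability at least $2/3$.*

*Proof.* Call a monomial of $f$ *short* if its size is at most $D$, and *long* otherwise. Collect all variables of the short monomials, together with $D+1$ variables from each long one. With probability at least $99/100$, the map $\pi$ is injective on these at most $s(D+1)$ variables. Assume that it is. Then $|\pi(M)|>D$ for every long monomial $M$.

Identifying variables does not increase sparsity, so $\|F\|\le s$. Assume that the learner succeeds, which it does with probability at least $9/10$.

Let $w$ be the witness for $j$. Since $|w|\le D$, no long monomial lies in $\pi^{-1}(w)$. The block $\pi^{-1}(j)$ contains at most one variable of a short monomial, so $g_j$ depends on at most one variable. Moreover, $g_j(\emptyset)=0$ and $g_j([n])=1$. Hence $g_j=x_{i(j)}$, where $i(j)$ is that variable, and self-correction makes no errors.

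Define $H(x)=h((x_{i(j)})_j)$. Given a uniform $x$, form $y\in\{0,1\}^m$ by setting $y_{\pi(i)}=x_i$ for each variable $i$ of a short monomial, and choosing the other bits independently and uniformly. Then $y$ is uniform and $H(x)=h(y)$. Also, $f(x)=F(y)$ unless some long monomial $M$ satisfies $M\subseteq x$ or $\pi(M)\subseteq y$. Therefore
$$\mu(f+H)\le\epsilon'+2s2^{-D}\le\epsilon/1000 .$$

Step 5 compares $f$ with $H$ at no more than $42/\epsilon$ points, each uniformly distributed. It finds a disagreement with probability at most $0.042$. Including the error of Step 3, the total failure probability is at most $0.01+0.1+0.01+0.042<1/3$. ∎

**Theorem 6.** *If $f$ is $\epsilon$-far from every $s$-sparse polynomial, then **Test-Sparse** accepts with probability at most $1/3$.*

*Proof.* Fix any outcome of Steps 1 and 2 with $\|h\|\le s$. If some $g_j$ is $1/10$-far from every dictator, then Step 3 rejects with probability at least $99/100$.

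Otherwise, each $g_j$ is $1/10$-close to some $x_{i(j)}$. The polynomial $H(x)=h((x_{i(j)})_j)$ is $s$-sparse, so $\mu(f+H)>\epsilon$. Except with probability $1/100$, Step 4 finds $b^t_j=a^t_{i(j)}$ for all $t$ and $j$. In that case Step 5 compares $f$ with $H$ at the points $\bigoplus_{t\in I}a^t$.

These $2^k-1$ points are uniform and pairwise independent. By Chebyshev's inequality, $f$ and $H$ agree at all of them with probability at most $1/(\epsilon(2^k-1))\le1/20$. So the acceptance probability is at most $1/100+1/20$. ∎

Together with Section 5.1, these two theorems prove Theorem 1.

# D Proof of Theorem 2

We may assume that $s$ is large. Let $q=2^{-3\gamma/2}=0.4301\ldots$, so that $1-q=2^{-\gamma}$. The binary entropy of $q$ is then $\gamma(1+q/2)$. Let $k$ be the largest integer with
$$2^{k(1+q/2)}\le\frac{\sqrt s}{\epsilon\log^2s},\tag{4}$$
and set
$$b=\lfloor qk\rfloor,\qquad a=k-b,\qquad K=\lfloor2s/2^b\rfloor .$$
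Stirling's formula gives
$$\binom kb=\tilde\Omega\big((\sqrt s/\epsilon)^\gamma\big).\tag{5}$$

The assumption $\epsilon\ge s^{-2.3}$ gives $b\le0.992\log s$, so $K\to\infty$. The assumption $\epsilon\le s^{-3/4}$ gives $k\ge1.02\log s$, so $K\le2^a$. Since $a/2\le0.29k$, we also have $\sqrt K=o(2^b)$. Finally, $Kk\le s\le n$.

Fix disjoint sets of variables $G_1,\dots,G_K$, each of size $k$. Independently for each $j$, choose a uniformly random partition $G_j=A_j\cup B_j$ with $|A_j|=a$ and $|B_j|=b$. For $J\subseteq[K]$, define
$$f_J(x)=\sum_{j\in J}\ \prod_{i\in A_j}x_i\prod_{i\in B_j}(1+x_i).$$
This polynomial has exactly $|J|2^b$ monomials.

## D.1 Distance from sparse polynomials

**Lemma 10.** *If $|J|\ge s/2^b+\sqrt K$, then for every choice of the partitions, $f_J$ is $\epsilon$-far from every $s$-sparse polynomial.*

*Proof.* Let $\|g\|\le s$ and $e=f_J+g$. For $j\in J$, let $\rho_j$ be the random restriction that sets $A_j$ to 1, leaves $B_j$ free, and sets all other variables uniformly. Under $\rho_j$, the polynomial $f_J$ has exactly $2^b-1$ nonconstant monomials.

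A monomial of $g$ can remain nonconstant under $\rho_j$ only if it meets $G_j$ and all its variables outside $G_j$ are set to 1. If it meets $t$ of the groups, these probabilities sum over $j$ to at most $t2^{1-t}\le1$. So the expected numbers of nonconstant monomials of $g$ under the restrictions $\rho_j$ sum to at most $s$.

Whenever $e$ is constant under $\rho_j$, the restriction of $g$ has $2^b-1$ nonconstant monomials. Hence
$$\sum_{j\in J}\Pr[e\text{ is nonconstant under }\rho_j]\ \ge\ |J|-\frac s{2^b-1}\ \ge\ \sqrt K-O(K/2^b)\ \ge\ \frac{\sqrt K}2 .$$

A nonconstant restriction equals 1 on at least a $2^{-b}$ fraction of its inputs. Let $Y(x)=|\{j\in J:A_j\subseteq x\}|$. For uniform $x$, it follows that
$$\mathbb E\big[Y(x)\,[e(x)=1]\big]\ \ge\ \frac{\sqrt K}2\,2^{-a-b}\ \ge\ \frac{\sqrt s}2\,2^{-k-b/2}\ \ge\ \frac\epsilon2\log^2s,$$
where the last step uses (4).

The variable $Y$ is binomial with mean at most $K2^{-a}\le1$. For $u=\lceil5\log s\rceil$ we thus have $\Pr[Y\ge u]\le1/u!\le\epsilon/K$. The expectation above is therefore at most $u\,\mu(e)+\epsilon$. For large $s$, this forces $\mu(e)>\epsilon$. ∎

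## D.2 Indistinguishability

Let $\mathcal D_-$ and $\mathcal D_+$ be the distributions of $f_J$ when each $j$ is placed in $J$ independently with probability $\frac12-\frac5{\sqrt K}$ and $\frac12+\frac5{\sqrt K}$, respectively.

The variance of $|J|$ is at most $K/4$, and $K/2\le s/2^b\le(K+1)/2$. By Chebyshev's inequality, a function from $\mathcal D_-$ is $s$-sparse with probability at least $0.97$. By the same inequality and Lemma 10, a function from $\mathcal D_+$ is $\epsilon$-far from $s$-sparse with probability at least $0.97$. A tester must therefore distinguish the two distributions with advantage at least $1/4$.

**Lemma 11.** *An algorithm making $Q$ queries distinguishes $\mathcal D_-$ from $\mathcal D_+$ with advantage $O\Big(\sqrt{Q/\binom kb}\Big)$.*

*Proof.* We may assume that the algorithm is deterministic. Give it a stronger oracle which, on query $x$, lists every $j$ with $x\cap G_j=A_j$ and says whether that $j$ belongs to $J$. We say that these groups are *discovered*. The answer determines $f_J(x)$.

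Fix $J$ and all partitions except the $j$th. Until group $j$ is discovered, the algorithm follows a sequence of queries that does not depend on $A_j$. So it discovers group $j$ with probability at most $Q/\binom kb$. The expected number of discovered groups is thus at most $KQ/\binom kb$.

Apply the chain rule for relative entropy to the two distributions of transcripts. A transcript imposes separate conditions on the partitions and on $J$, and these are independent. Hence, given the past, the list of groups returned by the next query has the same law under $\mathcal D_-$ and $\mathcal D_+$.

The only contributions come from the membership bits of newly discovered groups. Each is a fresh Bernoulli variable with parameter $\frac12\mp\frac5{\sqrt K}$, and contributes $O(1/K)$. The total relative entropy is therefore $O(Q/\binom kb)$, and Pinsker's inequality gives the lemma. ∎

It follows that every tester makes $\Omega\big(\binom kb\big)$ queries. By (5), this proves Theorem 2. ∎
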